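\documentclass[reqno,12pt,a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{ucl}[ut]{Claim}
\newtheorem*{utmA}{Theorem A}
\newtheorem*{utmB}{Corollary B}
\newtheorem*{utmC}{Corollary C}
\theoremstyle{definition}
\newtheorem{ur}{Remark}
\newtheorem{ue}{Example}

\title{Components of fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mandelbrot's fractal percolation is a random compact subset of the square, governed by a retention probability $p$. Chayes, Chayes and Durrett proved that it is totally disconnected below a critical value $p_c$, and that non-degenerate components appear already at $p_c$. Liu and Zhuang recently found Sierpi\'nski carpets inside the set for all $p>p_c$, and left open whether there are any at $p_c$. We prove that for $p_c\leq p<1$, almost surely every component is a point or a Sierpi\'nski carpet. The proof resembles a splitting argument of Lipham, van Mill, Tuncali, Tymchatyn and Valkenburg. It follows that fractal percolation has exactly two non-empty topological types, the Cantor set and the dense amalgam of Sierpi\'nski carpets, and that the critical set has the second type. An example shows that $p$ cannot be allowed to depend on the scale.
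\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\geq2$ and $p\in(0,1)$. Divide the unit square into $N^2$ equal closed squares, keep each one independently with probability $p$, and repeat inside every square that is kept. The points that remain at all stages form a compact set $A$, called \textbf{fractal percolation} \cite{man}.

Interest in the topology of $A$ comes from its discontinuous phase transition. By Chayes, Chayes and Durrett \cite{ccd} and Dekking and Meester \cite[\S5]{dm}, there is $p_c=p_c(N)\in(0,1)$ such that $A$ is almost surely totally disconnected for $p<p_c$, while for $p\geq p_c$:
\begin{itemize}
\item[$(*)$] With positive probability, three independent copies of $A$ placed side by side contain a continuum joining the short sides of $[0,3]\times[0,1]$.
\end{itemize}
Meester \cite{mee} showed that crossings can be made by arcs. Broman, Camia, Joosten and Meester \cite{bcjm} showed that the non-degenerate components are unions of H\"older curves.

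Liu and Zhuang \cite[\S2]{lz} proved that $A$ contains a Sierpi\'nski carpet with positive probability whenever $p>p_c$. They vary $p$ to show that holes do not touch, except possibly for countably many parameters, and then use monotonicity. This cannot reach $p_c$, since any decrease of $p$ destroys every continuum, and they leave the critical case open \cite[\S1]{lz}. The analogous statement for the critical Brownian loop soup is due to Sheffield and Werner \cite{sw}, who rely on conformal invariance. In \S3 we settle the critical case, and identify all of the components at every parameter:

\begin{utmA}Let $p_c\leq p<1$. Almost surely, every component of $A$ is a point or a Sierpi\'nski carpet, and for each $\varepsilon>0$ only finitely many components have diameter at least $\varepsilon$.\end{utmA}

\begin{utmB}Almost surely $A$ is either empty or homeomorphic to the Cantor set if $p<p_c$, and either empty or homeomorphic to the dense amalgam of Sierpi\'nski carpets if $p_c\leq p<1$.\end{utmB}

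Thus the topology of critical fractal percolation is not random, does not depend on $N$, and is the same as for $p$ close to $1$. We also obtain:

\begin{utmC}Let $p_c\leq p<1$. Almost surely, if $A\neq\varnothing$ then:
\begin{itemize}
\item[\textnormal{(i)}] $A$ has non-degenerate components, none of them is Suslinian, and each has an arc of buried points.
\item[\textnormal{(ii)}] $A$ is not conformally removable.
\end{itemize}\end{utmC}

The plan of the proof resembles an argument of Lipham, van Mill, Tuncali, Tymchatyn and Valkenburg \cite{lmttv}. To bound an exceptional set in a Suslinian plane continuum, they fix a circle crossed by the relevant continua and use planarity to split one piece of the exceptional set into two. Iteration produces a Cantor family, which the Suslinian property forbids. Our exceptional points are those at which two holes pinch together. We show that if such points occur at all, then they can be split in two at a bounded cost in probability (Claim 6), so that their expected number grows exponentially with the resolution. The place of the Suslinian property is taken by a second moment estimate which forbids such growth (Lemma 3). We also use two familiar tools from percolation: local modifications as in \cite{ag}, and Kesten's recursion for discarding badly separated arms \cite{kes}.

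We do not know whether there is a similar description of the components in dimensions three and higher.

\section{Definitions}

Distances are measured in the maximum norm, and $S^2=\mathbb R^2\cup\{\infty\}$. A family of sets is \textbf{null} if for each $\varepsilon>0$ only finitely many members have diameter at least $\varepsilon$. A \textbf{hole} of a plane compactum is a component of its complement. A point of a plane continuum is \textbf{buried} if it lies on the boundary of no hole. A continuum is \textbf{Suslinian} if it has no uncountable disjoint family of non-degenerate subcontinua.

A \textbf{Sierpi\'nski carpet} is a space homeomorphic to the standard one. By Whyburn \cite{why2}, if a null family of Jordan domains in $S^2$ has pairwise disjoint closures and dense union, then the complement of the union is a carpet. A compactum is a \textbf{dense amalgam} of carpets if it contains an infinite null family of pairwise disjoint, nowhere dense carpets with dense union, and any two points not in a common member are separated by a clopen set. Any two such compacta are homeomorphic \cite[Theorem 0.2]{swi}.

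A \textbf{box} of level $n\geq0$ is a closed square of the grid $N^{-n}\mathbb Z^2$, and its corners are \textbf{vertices}. Every box of level at least $1$ in the plane is \textbf{marked} with probability $1-p$, independently. Then $A=\bigcap_nA_n$, where $A_n$ is the union of the level $n$ boxes in $[0,1]^2$ that lie in no marked box.

A \textbf{chain} is a finite sequence of boxes in which consecutive boxes intersect. A \textbf{cluster} of a family of boxes is a maximal subfamily in which any two members are joined by a chain. We identify a cluster with its union when speaking of its closure or diameter.

For a box $x$ of level $n$, let $B_r(x)$ be the $(2r+1)\times(2r+1)$ block of level $n$ boxes centered at $x$, and put $U(x)=B_1(x)$. The \textbf{inner boxes} of $x$ are the boxes in $U(x)$ of level greater than $n$. A \textbf{pattern} for a box $w$ is a subset $\pi$ of the nine boxes forming $U(w)$. We let $\mathcal F(w,\pi)$ consist of $\pi$ and the marked inner boxes of $w$.

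A \textbf{pinch point} of $(w,\pi)$ is a point of $w$ in the closures of two different clusters of $\mathcal F(w,\pi)$ which both meet $\partial U(w)$. A box $x\subsetneq w$ is a \textbf{neck} of $(w,\pi)$ if, after the inner boxes of $x$ are deleted from $\mathcal F(w,\pi)$, two different clusters meet both $U(x)$ and $\partial U(w)$. For $n\geq1$ put
$$b_n=\max_\pi\ \Ex\big[\text{number of level $n$ necks of }([0,1]^2,\pi)\big],$$
and put $b_n=1$ for $n\leq0$.

\section{Main Result}

Throughout this section $p_c\leq p<1$. The letters $c$ and $C$ denote positive constants that do not depend on the level under consideration.

\begin{ul}Almost surely:
\begin{itemize}
\item[\textnormal{(i)}] Every vertex is the common corner of four marked boxes of level $n$ for infinitely many $n$.
\item[\textnormal{(ii)}] For every bounded set $R$ and $\delta>0$ there is $k$ such that each cluster of marked boxes of level greater than $k$ that meets $R$ has diameter less than $\delta$.
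\end{itemize}
In particular, the clusters of each $\mathcal F(w,\pi)$ form a null family.\end{ul}

\begin{proof}Part (i) follows from independence. For (ii), let $A^{(k)}\subset\mathbb R^2$ be the limit set defined by the marks of level greater than $k$. By $(*)$ and L\'evy's zero-one law, the marks of level at most $k$ can be chosen so that the conditional probability of the crossing in $(*)$ tends to $1$ as $k\to\infty$. Erasing those marks only helps. So $A^{(k)}$ crosses $[0,3]\times[0,1]$ lengthwise with probability tending to $1$.

Fix $l$ with $N^{-l}<\delta/10$. By scaling and symmetry, with probability tending to $1$ the set $A^{(k)}$ crosses lengthwise all $3\times1$ and $1\times3$ rectangles of level $l$ boxes near $R$. Then no arc off $A^{(k)}$ leads from a level $l$ box $y$ near $R$ to the outside of $U(y)$. But intersecting boxes share a vertex, and by (i) no vertex is in $A^{(k)}$. So along any chain of marked boxes of level greater than $k$ there is an arc off $A^{(k)}$, passing through interiors and vertices. This proves (ii). Finally, a cluster of $\mathcal F(w,\pi)$ of diameter at least $\delta$ must contain a box of $\pi$ or one of the finitely many boxes in $U(w)$ of level at most $k$.\end{proof}

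\begin{ur}Let $G$ and $H$ be events. If every configuration in $G$ can be moved into $H$ by changing the marks of $M$ fixed boxes, then $\Prob(H)\geq\min(p,1-p)^M\,\Prob(G)$, as one sees by conditioning on the other marks. Hence if $\Prob(G)>0$ and every configuration in $G$ can be moved into $H$ by finitely many changes, then $\Prob(H)>0$.\end{ur}

We will repeatedly use the following observation. A shortest chain to $U(x)$, from a set disjoint from $U(x)$ or from a box of level $0$, contains no inner box of $x$.

\begin{ul}Let $x\subsetneq v$ be boxes. Let $\mathcal F$ be a family of boxes whose members among the inner boxes of $v$ are the marked ones, except that inner boxes of $x$ may be missing. Suppose that two different clusters of $\mathcal F$ meet $U(x)$ and are not contained in $\inter U(v)$. Then $x$ is a neck of $(v,\pi)$, where $\pi$ consists of those of the nine boxes forming $U(v)$ that lie in members of $\mathcal F$.\end{ul}

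\begin{proof}In each cluster take a shortest chain from the complement of $\inter U(v)$ to $U(x)$. It has no inner box of $x$, and all of its boxes meet $\inter U(v)$. Each of them is therefore an inner box of $v$, or meets $U(v)$ in a rectangle made of boxes of $\pi$. This gives two chains from $\partial U(v)$ to $U(x)$ in $\mathcal F(v,\pi)$ with the inner boxes of $x$ deleted. Every box of that family lies in a member of $\mathcal F$, so the two chains are in different clusters.\end{proof}

\begin{ul}$\limsup_n b_n^{1/n}\leq1$.\end{ul}

\begin{proof}Let $w=[0,1]^2$, and write $x_k$ for the level $k$ box containing a box $x$. Suppose that $x$ is a level $n$ neck of $(w,\pi)$ and $0<k<n$. By the observation above, $x_k$ is a neck of $(w,\pi)$. By Lemma 2, $x$ is a neck of $(x_k,\pi')$ for a pattern $\pi'$ determined by $\pi$ and the marks of level at most $k$. Neither the first event nor $\pi'$ depends on the inner boxes of $x_k$. Therefore $b_n\leq b_kb_{n-k}$, and $\lambda=\lim b_n^{1/n}$ exists. Suppose that $\lambda>1$.

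Call a level $n$ neck $x$ \emph{plugged} if all level $n+1$ boxes in $U(x)$ are marked, and let $Z_n$ be the number of plugged necks of level $n$. We first show that $Z_n=0$ for all large $n$, almost surely. By Lemma 1 there is a finite set $\mathcal S\subset\mathcal F(w,\pi)$ containing a box from every chain in $\mathcal F(w,\pi)$ of diameter at least $\frac12$. For each two members of $\mathcal S$ in the same cluster, fix a chain joining them. Let $n\geq 1$ exceed the levels of all boxes used. The two clusters at a level $n$ neck $x$ have diameter at least $\frac12$, so each contains a member of $\mathcal S$. If $x$ were plugged, these members would be in the same cluster of $\mathcal F(w,\pi)$. The fixed chain joining them has no inner box of $x$, which is a contradiction. As there are finitely many patterns,
\begin{equation}\max_\pi\Prob(Z_n>0)\to0.\end{equation}

Now let $\pi$ attain the maximum in $b_n$. Then $\Ex Z_n=(1-p)^{9N^2}b_n$. For level $n$ boxes $x,y\subset w$, let $k\leq n$ be the largest level at which the interiors of $U(x_k)$ and $U(y_k)$ intersect. If $2<k<n$, then $U(x_{k+1})$ and $U(y_{k+1})$ have disjoint interiors and lie in $U(x_{k-2})$. If $x$ and $y$ are both necks, then $x_{k-2}$ is a neck of $(w,\pi)$, while $x$ and $y$ are necks of $x_{k+1}$ and $y_{k+1}$ for the induced patterns. Condition on all marks except those of the inner boxes of $x_{k+1}$ and $y_{k+1}$. The first event is then determined, and the other two are independent. Given $x_{k-2}$, there are boundedly many choices of $x_{k+1}$ and $y_{k+1}$. The extreme values of $k$ are treated in the same way, omitting the events that are undefined. We obtain
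$$\Ex Z_n^2\leq C\sum_{k=0}^nb_{k-2}\,b_{n-k-1}^2.$$
Choose $1<\lambda_1<\lambda<\lambda_2<\lambda_1^2$. Then $b_k\leq C\lambda_2^k$. Since $b_n\lambda_1^{-n}\to\infty$, there are infinitely many $n$ such that $b_i\leq b_n\lambda_1^{i-n}$ for $-1\leq i\leq n$. For these $n$,
$$\Ex Z_n^2\leq Cb_n^2\sum_{k\geq0}(\lambda_2/\lambda_1^2)^k\leq Cb_n^2.$$
So $\Prob(Z_n>0)\geq(\Ex Z_n)^2/\Ex Z_n^2\geq c$, contrary to (1).\end{proof}

Lemma 3 still allows a small set of pinch points. We now rule them out altogether.

\begin{ut}Almost surely, no pair $(w,\pi)$ has a pinch point.\end{ut}

Assume otherwise. By countability and scaling, $([0,1]^2,\pi)$ has a pinch point with positive probability for some $\pi$.

A \textbf{gadget} at a box $w$ of level $l$ consists of a square $S\subset U(w)$ and two chain-connected families of marked boxes of level greater than $l$ in $S$, called its first and second \textbf{halves}, such that:
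\begin{itemize}
\item both halves meet $\partial S$, and their closures intersect;
\item the halves lie in different clusters of the marked boxes of level greater than $l$, and both of these clusters lie in $\inter U(w)$.
\end{itemize}
Whether there is a gadget at $w$ depends only on the marks of the inner boxes of $w$.

\begin{ucl}Almost surely, every non-empty open set contains a block $U(w)$ with a gadget at $w$.\end{ucl}

\begin{proof}By independence and scaling, it is enough to find a gadget at $w=[0,1]^2$ with positive probability. Let $z$ be a pinch point of $(w,\pi)$, with clusters $P$ and $Q$. Let $v\subset w$ be a level $1$ box containing $z$, and put $S=U(v)$. Then $\dist(S,\partial U(w))\geq\frac12$. Let $\pi'$ be the pattern that $\mathcal F(w,\pi)$ induces for $v$. Every cluster of $\mathcal F(v,\pi')$ contained in $P$ meets $\partial S$, so by Lemma 1 only finitely many of them come near $z$. One of them, say $P_0$, has $z$ in its closure. Choose $Q_0\subset Q$ likewise.

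Take $k\geq1$ so that the clusters of marked boxes of level greater than $k$ meeting $U(w)$ have diameter less than $\frac14$. Erase all marks of level at most $k$ in $U(w)$, and mark each level $k$ box that lies in a member of $P_0$ or $Q_0$. The sets $P_0$ and $Q_0$ are now unions of chain-connected families of marked boxes. Their new clusters stay within $\frac14$ of $S$. These clusters are different, because each of their boxes lies in a member of the original family $\mathcal F(w,\pi)$. So we have a gadget, and Remark 1 applies.\end{proof}

Let $\Pi=[0,1]^2$, and let $\Pi'$ be the family of level $0$ boxes not contained in $U(\Pi)$. We call $\Pi$ and $\Pi'$ the \textbf{sources}. Let $\mathcal G$ consist of the sources and all marked boxes. If the sources lie in different clusters of $\mathcal G$, then a point in the closures of both clusters is a \textbf{contact point}. For a box $x$, let $E(x)$ be the event that, after the inner boxes of $x$ are deleted from $\mathcal G$, the sources lie in different clusters and both clusters meet $U(x)$.

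\begin{ucl}For each box $x$ of level $j\geq4$ there is an almost surely finite random integer $K(x)$ with the following properties. It depends only on the marks of level greater than $j$ in $B_5(x)$, and its law does not depend on $x$. If $E(x)$ occurs, then by changing marks of levels $j+1,\ldots,j+K(x)$ in $B_5(x)$ we can obtain two contact points, more than $N^{-j-K(x)}$ apart, in the interior of one level $j$ box of $B_5(x)$.\end{ucl}

\begin{proof}Rescale so that $x$ has level $0$, and write $B_r=B_r(x)$. The source boxes now have side at least $16$. The first two steps define $K(x)$ and use only the marks of positive level in $B_5$.

\smallskip
\underline{Step 1}: \emph{A curve that separates the arms.} The level $m$ boxes between $\partial B_3$ and $\partial B_4$ form $N^m$ concentric square rings. For $m\geq3$, call such a box $y$ bad if it is a neck, for some pattern, of the level $2$ box containing it. The expected number of bad boxes is at most $Cb_{m-2}$, which is $o(N^m)$ by Lemma 3. So almost surely, for some $m$, one ring has no bad box. Let $\Gamma$ be its midline and put $s=N^{-m}/10$. Blocks $U(v)$ of level $2$ have diameter less than $1$. Hence Lemma 2 gives:
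\begin{itemize}
\item[$(\dagger)$] If a family agrees with the marks on the boxes of positive level in $B_5$ that are not in $B_2$, then no point of $\Gamma$ is at distance less than $10s$ from two different clusters of diameter at least $1$.
\end{itemize}

\underline{Step 2}: \emph{Walls.} Fix $m'$ with $N^{-m'}\leq s/10$. By Claim 5, in the interior of each level $m'$ box meeting $\Gamma$ we can fix two gadgets with disjoint blocks. In each half of each gadget fix a vertex on the boundary of the gadget's square, and call it the \emph{tip} of that half. By Lemma 1(i), a tip is not in the closure of the other half.

Suppose that a set $Q$ meets $\Gamma$, and that $u\in\Gamma$ satisfies $\dist(u,Q)\geq10s$. Move clockwise along $\Gamma$ from $u$ to the first point $g$ with $\dist(g,Q)=5s$. Pick $q\in Q$ with $|q-g|<6s$, and a level $m'$ box $v$ containing $g$. There are disjoint continua $\gamma$ and $\gamma'$, within $7s$ of $\Gamma$, such that:
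\begin{itemize}
\item[(a)] $\gamma$ contains $u$ and the tips of the first halves of the two gadgets in $v$, while $\gamma'$ contains $q$ and the tips of their second halves. Neither meets the squares of these gadgets anywhere else.
\item[(b)] $\dist(\gamma,Q)>s$, and $\gamma'$ lies within $7s$ of $g$.
\end{itemize}
Indeed, let $D$ be the closed square of radius $3s$ about $g$. Start $\gamma$ with a level $m'$ box containing $u$ and the clockwise arc of $\Gamma$ from $u$ to $D$. Start $\gamma'$ with a level $m'$ box containing $q$ and the segment from $q$ towards $g$, up to $D$. The first set is more than $4s$ from $Q$ and the second lies within $4s$ of $Q$, so they are disjoint. Extend $\gamma$ to its two tips by a polygonal tree in $D$. This tree and the two squares do not separate $D$, so $\gamma'$ can be extended in the same way.

The inequalities in (b) hold with more than $s/2$ to spare. So the same pair serves all choices of $(Q,u,g,q)$ for which $u$, $g$ and $q$ lie in the same three boxes of level $m'$. We may therefore take $(\gamma,\gamma')$ from a finite list, depending only on $\Gamma$ and the gadgets.

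Choose $\delta\in(0,s/4)$ so that for every pair in the list, the following distances exceed $4\delta$: from $\gamma$ to $\gamma'$, from $\gamma$ to the second halves, from $\gamma'$ to the first halves, and between the squares of the two gadgets. By Lemma 1 there is $k$, greater than the level $l$ of every chosen gadget, such that $N^{-k}<\delta$ and all clusters of marked boxes of level greater than $k$ in $B_5$ have diameter less than $\delta$. Put $K(x)=k$, and call these marked boxes \emph{fine}.

\smallskip
\underline{Step 3}: \emph{Clearing the center.} Assume that $E(x)$ occurs. Erase all marks of levels $1,\ldots,k$ in $B_2$, and let $\mathcal G_1$ be the resulting family. The cluster of each source still meets $\Gamma$, because a chain from the source to $U(x)$ uses no erased box up to and including its first box that meets $\Gamma$.

The two clusters are also different. Otherwise some chain in $\mathcal G_1$ joins the sources. By $E(x)$ it contains an inner box of $x$, which must be fine. The maximal run of fine boxes around this box has diameter less than $\delta$, so it lies in $\inter B_2$. The boxes just before and after the run then have level at most $0$ and are less than $1$ apart. Hence they intersect, and the run can be omitted. Repeating this, we reach a chain with no inner box of $x$, contrary to $E(x)$.

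\smallskip
\underline{Step 4}: \emph{Splitting.} Let $Q$ be the cluster of $\Pi$ in $\mathcal G_1$, and let $P$ be the union of all other clusters of $\mathcal G_1$ of diameter at least $1$. Every box of $\mathcal G_1$ of level at most $0$ belongs to $P$ or $Q$. Choose $u\in\Gamma$ in the cluster of $\Pi'$. By $(\dagger)$ we have $\dist(u,Q)\geq10s$, so Step 2 provides $g$, $v$, $\gamma$ and $\gamma'$. By $(\dagger)$ again, $\dist(g,P)\geq10s$. Thus $\dist(\gamma',P)\geq3s$, and $v$ is more than $4s$ from $P\cup Q$.

Erase all marks of levels $1,\ldots,k$ in $B_5$, except those in $P$, in $Q$, or in the four halves of the gadgets in $v$. Then mark all level $k$ boxes that meet $\gamma\cup\gamma'$; call them wall boxes. Let $\mathcal P$ consist of $P$, the first halves, and the wall boxes meeting $\gamma$. Let $\mathcal Q$ consist of $Q$, the second halves, and the wall boxes meeting $\gamma'$.

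No chain in the new family joins $\mathcal P$ to $\mathcal Q$. To see this, take a shortest one. Its intermediate boxes are outside $\mathcal P\cup\mathcal Q$, so they belong to $\mathcal G_1$. Its ends cannot be in $P$ and $Q$, since $Q$ is a cluster of $\mathcal G_1$. So one end is a wall box or a gadget box, and lies well inside $B_5$. Every remaining box that meets $\inter B_5$ and is outside $\mathcal P\cup\mathcal Q$ is fine. Hence the intermediate boxes are fine, and the two ends are less than $\delta$ apart. By the distances recorded above, the ends must belong to the two halves of one gadget. But no chain of marked boxes of level greater than $l$ joins these halves.

By (a), the new cluster of $\Pi'$ contains both first halves, and the new cluster of $\Pi$ contains both second halves. These clusters are different, so each of the two gadgets supplies a contact point. The two points lie in $\inter v$ and are more than $\delta>N^{-k}$ apart.\end{proof}

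We now iterate Claim 6 in expectation. Let $t_n$ be the expected number of half-open level $n$ boxes that contain a contact point. This sequence is non-decreasing. Put $a_n=\sum_x\Prob(E(x))$, summing over all boxes of level $n$. If $x$ contains a contact point then $E(x)$ occurs. If $E(x)$ occurs then $U(x)$ meets $U(\Pi)$, and for $n\geq3$ Lemma 2 makes $x$ a neck of the level $2$ box containing it. Therefore
\begin{equation}t_n\leq a_n\leq Cb_{n-2}.\end{equation}

Next, $t_0>0$. Take a level $4$ box $x$ outside $\Pi$ with a side on $\partial \Pi$. Mark a row of level $4$ boxes from $\Pi'$ to $U(x)$ that misses $\Pi$, and erase all other marks in $U(\Pi)$ up to a sufficiently high level. By Lemma 1 this produces $E(x)$. So by Claim 6 and Remark 1, contact points exist with positive probability.

Fix $k$ with $\Prob(K(x)>k)\leq N^{-6}/2$. For $j\geq4$ put
$$a_j'=\sum_x\Prob\big(E(x)\text{ and }K(x)\leq k\big),$$
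summing over boxes of level $j$. If $x'$ is the level $j-3$ box containing $x$, then $E(x)$ implies $E(x')$. Since $B_5(x)\subset U(x')$, the event $E(x')$ is independent of $K(x)$. Hence $a_j\leq a_j'+\frac12a_{j-3}$, and
\begin{equation}\sum_{j=4}^na_j\leq2\sum_{j=4}^na_j'+a_1+a_2+a_3.\end{equation}

Say that a half-open level $j$ box splits if it has contact points in two different half-open boxes of level $j+k$. The expected number of level $j$ boxes that split is at most $t_{j+k}-t_j$. The changes in Claim 6 involve a bounded number of boxes when $K(x)\leq k$, and each level $j$ box lies in $B_5(x)$ for $121$ boxes $x$. So by Remark 1,
\begin{equation}t_{j+k}-t_j\geq c\,a_j'.\end{equation}
Put $T_n=t_0+\dots+t_n$. Summing (4) over $4\leq j\leq n$ and using (2) and (3), we get
$$k\,t_{n+k}\geq c\,T_n-C.$$
Since $T_n\geq nt_0\to\infty$, it follows that $T_{n+k}\geq T_n+t_{n+k}\geq(1+c)T_n$ for all large $n$, with a smaller $c>0$. Thus $t_n\geq T_n/(n+1)$ grows exponentially. By (2) this contradicts Lemma 3, and Theorem 4 is proved.\hfill$\blacksquare$

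\medskip

To pass from Theorem 4 to Theorem A we need one deterministic result.

\begin{ut}Let $X\subset\mathbb R^2$ be compact and nowhere dense. Suppose that:
\begin{itemize}
\item[\textnormal{(U)}] For every $\varepsilon>0$ there is $\delta>0$ such that any two points less than $\delta$ apart, each lying in a hole of diameter at least $\varepsilon$, are joined by an arc off $X$ of diameter less than $\varepsilon$.
\end{itemize}
Then the components of $X$ form a null family of points and Sierpi\'nski carpets.\end{ut}

\begin{proof}By (U), the holes of $X$ are uniformly locally connected, have pairwise disjoint closures, and form a null family. Let $Y$ be a non-degenerate component of $X$, and let $W$ be a component of $S^2\setminus Y$. Exhaust $W$ by an increasing sequence of non-degenerate continua $L_n$. By the plane separation theorem \cite[VI \S3]{why}, some simple closed curve $J_n\subset W\setminus X$ separates $L_n$ from $Y$. The diameters of the $J_n$ are bounded below, so after passing to a subsequence they all lie in one hole $H\subset W$ of $X$. Every segment from a point of $W$ to $Y$ meets $J_n$ for large $n$. In particular $\partial W\subset\overline H$.

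Let $a,b\in W$ be close together. If the segment $[a,b]$ leaves $W$, then its initial parts from $a$ and from $b$ both meet $H$ before they meet $Y$. The two meeting points are joined by a small arc in $H$. Thus the simply connected domain $W$ is uniformly locally connected, and by Moore's theorem \cite{moo} it is a Jordan domain. Different domains $W$ contain different holes $H$. Hence they have disjoint closures and form a null family. By Whyburn's theorem, $Y$ is a Sierpi\'nski carpet.

Finally, let $W$ be the component containing $\infty$. Then $\diam Y=\diam\partial W\leq\diam H$, so only finitely many holes $H$ arise from components $Y$ with $\diam Y\geq\varepsilon$. The inside of the curve $\partial W$ is a complementary domain of $\overline H$, and different components $Y$ give different domains. Since $H$ is uniformly locally connected, its closure in $S^2$ is a locally connected continuum. Its complementary domains therefore form a null family \cite[VI Theorem 4.4]{why}. So the components of $X$ do as well.\end{proof}

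\begin{proof}[Proof of Theorem A]Almost surely every box contains a marked box, so $A$ is nowhere dense. We verify (U). Let $\mathcal H$ consist of the marked boxes and all level $0$ boxes other than $[0,1]^2$. Every arc off $A$ is covered by finitely many boxes of $\mathcal H$. Conversely, the interiors of these boxes miss $A$, and by Lemma 1(i) so do all vertices.

If (U) fails for $\varepsilon$, then it fails along pairs of points $u_n,u_n'$ converging to some $z\in A$. Choose a box $w\ni z$ with $\diam U(w)<\varepsilon/2$, and let $\pi$ be the pattern induced by $\mathcal H$. For large $n$, arcs off $A$ lead from $u_n$ and $u_n'$ out of $U(w)$. So these points lie in clusters of $\mathcal F(w,\pi)$ that meet $\partial U(w)$. By Lemma 1 we may assume that the two clusters do not depend on $n$. Both have $z$ in their closures, so by Theorem 4 they coincide. A chain from $u_n$ to $u_n'$ in this cluster yields an arc in $U(w)\setminus A$ joining them, which is a contradiction. Theorem 7 now applies.\end{proof}

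\section{Corollaries}

\begin{proof}[Proof of Corollary B]Say that a box survives if the copy of the process inside it has a non-empty limit set. Almost surely, in each surviving box the number of retained level $n$ boxes tends to infinity, and each point of $A$ lies in arbitrarily small retained surviving boxes. These facts show in the usual way that $A$ has no isolated points. For $p<p_c$ it is totally disconnected, so it is empty or a Cantor set.

Let $p\geq p_c$. Call a retained box an island if its eight neighbors are marked and its own limit set has a non-degenerate component. By $(*)$, a retained box has a fixed positive chance of containing an island two levels down. So almost surely every retained surviving box contains an island, and there are arbitrarily small islands near each point of $A$. An island meets $A$ in a clopen set, which contains a carpet component by Theorem A. Thus the carpet components have dense union, and each is nowhere dense in $A$. They form a null family by Theorem A. Points in different components of a compactum are separated by a clopen set. So if $A\neq\varnothing$, it is a dense amalgam of carpets.\end{proof}

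\begin{proof}[Proof of Corollary C]By Corollary B and Theorem A, the set $A$ has non-degenerate components and all of them are carpets. The standard carpet contains a Cantor set of vertical segments. All but countably many of them meet the peripheral circles only at their endpoints. Peripheral circles are topologically invariant and bound the holes \cite{why2}, so (i) follows. Ntalampekos \cite[Theorem 1.1]{nta} proved that no Sierpi\'nski carpet in the plane is conformally removable, and non-removability passes to larger compact sets. This gives (ii).\end{proof}

\section{Examples}

The space in Corollary B is familiar from geometric group theory.

\begin{ue}There is a hyperbolic group whose boundary is almost surely homeomorphic to critical fractal percolation, whenever the latter is non-empty.\end{ue}

\begin{proof}Let $G$ be the fundamental group of a compact hyperbolic $3$-manifold with non-empty totally geodesic boundary. Then $\partial G$ is a Sierpi\'nski carpet. By \cite{swi}, the boundary of the free product $G*G$ is the dense amalgam of carpets.\end{proof}

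The proof of Theorem 4 uses the same retention probability at all levels. Some such hypothesis is needed.

\begin{ue}Let $N=2$, and keep level $n$ boxes with probability $p_n=1-2^{-3n/2}$. The limit set is almost surely nowhere dense, but with positive probability it has a non-degenerate component that is not a carpet.\end{ue}

\begin{proof}Since $\sum4^n(1-p_n)=\infty$, almost surely every box contains a marked box. With positive probability, exactly the lower left and upper right boxes of level $1$ are kept. Since $\sum2^n(1-p_n)<\infty$, with positive probability no smaller box along $[0,1]\times\{\frac12\}$ is marked. Then this segment lies in the limit set, and the center of the square is a cut point of its component. A carpet has no cut points.\end{proof}

\end{document}
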